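\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\  $\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}_{\Theta}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Uniqueness of the L\'{e}vy-Khintchine Representation under Sublinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a L\'{e}vy process with sub-Gaussian jumps under a sublinear expectation is determined by its distribution at a single time. This gives a necessary and sufficient condition for an i.i.d. triangular array to converge to such a distribution. We also show that the uniqueness fails in general: there is a continuum of $G$-L\'{e}vy processes, with moments of all orders, whose distributions agree exactly at the integer times.
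\end{abstract}

\noindent{\footnotesize{\bf Keywords: Sublinear expectation, $G$-L\'{e}vy process, infinitely divisible distribution, L\'{e}vy-Khintchine formula, convolution root, triangular array}}

\section{Introduction}

The classical L\'{e}vy-Khintchine theorem has two parts: every infinitely divisible distribution is represented by a triplet, and this triplet is unique. The second part says that the distribution of $X_1$ determines the L\'{e}vy process $X$. It is the reason why Gnedenko's conditions for the convergence of a triangular array are necessary, and why convergence of the row sums implies convergence of the partial sum processes, as shown by Skorokhod (see \cite{Kal, Sato}).

L\'{e}vy processes under sublinear expectations were introduced by Hu and Peng \cite{HP}, who represented the generator by a set of triplets when the jumps have finite variation. Neufeld and Nutz \cite{NN} constructed a process from an arbitrary measurable set of triplets. The relations between processes, semigroups and generators were developed in \cite{DKN, Kuhn, BDKN, CK}. In these works a process is identified from its distributions at \emph{all} times, or from its generator. Similarly, the limit theorems in \cite{Peng, BM, HJLP, BK} give sufficient conditions for convergence; necessary conditions were obtained in \cite{Zhang} for the central limit theorem. To our knowledge, the second part of the L\'{e}vy-Khintchine theorem has not been treated. Its classical proof takes the logarithm of a characteristic function, and no such transform is available here. In analytic terms, one has to recover a degenerate nonlocal Bellman operator from its solution map at one time.

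The aim of this paper is to study this problem. In contrast with the classical case, the answer depends on the tails of the jumps. If the L\'{e}vy measures have uniformly sub-Gaussian tails, then the distribution of $X_1$ determines the compact convex set of triplets and, unless $X$ is a pure drift, it has exactly one convolution root of each order (Theorem \ref{th-main}). No non-degeneracy, domination or finite variation is assumed, and no tail condition is imposed on the competing process. For a finite dimensional set of triplets, tails of order $\exp(-|z|^p)$ with $p>1$ are enough. The theorems of Gnedenko and Skorokhod follow for these limits (Theorem \ref{th-array}). On the other hand, for every $p<1$ all of these conclusions fail for some integer-valued $G$-L\'{e}vy process with tails of order $\exp(-|z|^p)$ (Theorem \ref{th-counter}). The intermediate tails remain open (Remark \ref{re-open}).

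The uniqueness rests on an inversion formula. Let $\F_t$ be the distribution of $X_t$ and let $0<\delta<1$. We construct test functions $\varphi_n$ and a classical infinitely divisible law $\mu$ such that
\[
\lim_{n\to\infty}\big(\F_1[\varphi_n+f]-\F_1[\varphi_n]\big)=\int\F_\delta[f(x+\cdot)]\,\mu(dx)
\]
for all bounded Lipschitz $f$. The payoff $\varphi_n$ is negligible when the remaining time is less than $\delta$. Before that it is so large that it forces every nearly optimal law to use one particular triplet. It thus removes the uncertainty on $[0,1-\delta]$ and leaves it untouched on $[1-\delta,1]$.

The paper is arranged as follows. Section 2 fixes the framework. In Section 3 we obtain the existence of a representation for infinitely divisible distributions by standard tools. The inversion formula is proved in Section 4, and Section 5 derives the uniqueness and the limit theorem. The counterexample is given in Section 6. The Appendix contains a lemma on entire functions which is needed in Section 4.

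\section{Basic settings}

We collect some facts on sublinear distributions and L\'{e}vy processes, and refer to \cite{Peng, HP, NN} for the background.

\subsection{Sublinear distributions}

Let $C_{b.Lip}$ be the space of bounded Lipschitz functions on $\R^d$. Let $C_b^3$ be the space of functions with bounded continuous derivatives up to order three, with its usual norm $\|\cdot\|_3$. Fix a smooth function $0\le\phi\le1$ which equals $0$ for $|z|\le1$ and $1$ for $|z|\ge2$, and put $\phi_K(z)=\phi(z/K)$ for $K\geq1$.

\begin{definition}
A distribution is a monotone, constant preserving, sub-additive and positively homogeneous functional $\F$ on $C_{b.Lip}$ which is tight, i.e., $\F[\phi_K]\to0$ as $K\to\infty$. We write $\F^{(n)}\to\F$ if $\F^{(n)}[\varphi]\to\F[\varphi]$ for each $\varphi\in C_{b.Lip}$.
\end{definition}

By the Hahn-Banach and Daniell-Stone theorems,
\begin{equation}
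\F[\varphi]=\max_{\mu\in\cP(\F)}\mu(\varphi), \label{rep}
\end{equation}
where $\cP(\F)$ is the convex and weakly compact set of probability measures dominated by $\F$. We also regard $\F$ as the operator $(\F\varphi)(x)=\F[\varphi(x+\cdot)]$, which increases neither the supremum norm nor the Lipschitz constant. If $X$ and $Y$ have distributions $\A$ and $\B$, and $Y$ is independent from $X$ in the sense of Peng, then $X+Y$ has the distribution $\A\B$ given by $(\A\B)[\varphi]=\A[\B\varphi]$. Note that $\mu*\mu'\in\cP(\A\B)$ for $\mu\in\cP(\A)$ and $\mu'\in\cP(\B)$.

Put $e_\eta(x)=e^{\langle\eta,x\rangle}$ and $\F[e_\eta]=\sup_{\mu\in\cP(\F)}\mu(e_\eta)$. We say that $\F$ has exponential moments if $\F[e_\eta]<\infty$ for all $\eta\in\R^d$. By monotone convergence $(\A\B)[e_\eta]=\A[e_\eta]\B[e_\eta]$, so $\A\B$ has exponential moments if and only if both factors do. If $\F$ has exponential moments, then by uniform integrability (\ref{rep}) extends $\F$ to an operator on the space $C_{\exp}$ of continuous functions of at most exponential growth. Each $\varphi\in C_{\exp}$ is a limit of functions in $C_{b.Lip}$ for a norm $\sup_x|\varphi(x)|e^{-c|x|}$. Hence identities and inequalities between products of such distributions extend from $C_{b.Lip}$ to $C_{\exp}$.

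\subsection{L\'{e}vy processes with given triplets}

Fix a smooth compactly supported $h:\R^d\to\R^d$ with $h(z)=z$ for $|z|\le1$. A triplet $\theta=(b,a,\nu)$ consists of a vector, a non-negative symmetric matrix and a L\'{e}vy measure. Its generator is
\[
L_\theta f(x)=\langle b,\nabla f(x)\rangle+\tfrac12\mathrm{tr}[a\nabla^2f(x)]+\int\big(f(x+z)-f(x)-\langle\nabla f(x),h(z)\rangle\big)\nu(dz).
\]
We identify $\theta$ with the functional $f\mapsto L_\theta f(0)$ in the dual of $C_b^3$, whose norm is denoted by $\|\cdot\|_*$. The classical limit theorem for i.i.d. arrays then reads as follows.

\begin{theorem}\label{th-classical}
Let $\mu_n$ be probability measures and let $m_n\to\infty$. If $\mu_n^{*m_n}$ converges weakly, then $\|m_n(\mu_n-\delta_0)-\theta\|_*\to0$ for some triplet $\theta$.
\end{theorem}

Indeed, by \cite[Theorem 15.12 and Corollary 15.16]{Kal} the limit is infinitely divisible. Moreover, for almost every $\varepsilon>0$, the measures $m_n\mu_n$ converge weakly to $\nu$ on $\{|z|>\varepsilon\}$, and their first and second moments on $\{|z|\le\varepsilon\}$ converge to the corresponding truncated characteristics of $\theta$. It remains to use equicontinuity on the first set and Taylor's formula on the second.

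\begin{definition}
An uncertainty set is a non-empty, convex and $\|\cdot\|_*$-compact set $\Theta$ of triplets. It is called a pure drift if $a=0$ and $\nu=0$ for all its elements. We put
\[
G_\Theta[f]=\max_{\theta\in\Theta}L_\theta f(0),\qquad f\in C_b^3.
\]
\end{definition}

Testing with $1-e^{-|z|^2}$ and with the components of $h$, we see that $|b|+|a|+\int(1\wedge|z|^2)\nu(dz)$ is bounded on $\Theta$. Compactness also gives $G_\Theta[\phi_K]\to0$ as $K\to\infty$.

Let $X$ be the canonical process on the space of c\`{a}dl\`{a}g paths starting at $0$, with its filtration $(\mathcal F_t)$. Let $\fP$ be the set of semimartingale laws with absolutely continuous characteristics whose densities $\theta_t$ take values in $\Theta$. Define
\[
\hat{\mathbb E}[\cdot]=\sup_{P\in\fP}E^P[\cdot],\qquad \F_t[\varphi]=\F^\Theta_t[\varphi]=\hat{\mathbb E}[\varphi(X_t)].
\]
The set $\Theta$ is closed, hence measurable, for the finer topology on triplets used in \cite{NN}. So Theorems 2.1 and 2.5 of that paper give the following.

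\begin{theorem}\label{th-NN}
Let $\Theta$ be an uncertainty set.
\begin{description}
\item[(i)] For $P\in\fP$ and $s\ge0$, the conditional law of $X_{s+\cdot}-X_s$ given $\mathcal F_s$ belongs to $\fP$ a.s. If it is replaced by any $\mathcal F_s$-measurable kernel with values a.s. in $\fP$, the resulting law is again in $\fP$.
\item[(ii)] $X$ has independent and stationary increments under $\hat{\mathbb E}$. In particular, $\F_{t+s}=\F_t\F_s$.
\item[(iii)] If $\sup_\Theta\int|z|\nu(dz)<\infty$ and $\varphi\in C_{b.Lip}$, then $u(t,\cdot)=\F_t\varphi$ is the unique bounded viscosity solution of $\partial_tu=\sup_{\theta\in\Theta}L_\theta u$, $u(0,\cdot)=\varphi$.
\end{description}
\end{theorem}

\begin{remark}
The $G$-L\'{e}vy processes of \cite{HP} are those associated with the equation in (iii) for a set of triplets on which $|b|+|a|+\int|z|\nu(dz)$ is bounded. The closed convex hull of such a set is an uncertainty set of the same kind and gives the same equation. Thus all $G$-L\'{e}vy processes are included in our framework.
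\end{remark}

By the above bounds on $\Theta$ and Doob's inequality, $\sup_{s\le t}|X_s|$ is tight uniformly over $\fP$. Hence $\F_t$ is a distribution. Dynkin's formula
\[
E^Pf(X_t)=f(0)+E^P\int_0^tL_{\theta_s}f(X_s)ds,
\]
applied to $1-e^{-|z|^2}$, gives $\hat{\mathbb E}[1\wedge|X_t|]\le C\sqrt t$. Since $|L_\theta f(x)-L_\theta f(0)|\le C\|f\|_3(1\wedge|x|)$, and $\fP$ contains the classical L\'{e}vy process with any triplet in $\Theta$, it also gives
\begin{equation}
|\F_t[f]-f(0)-tG_\Theta[f]|\le Ct^{3/2}\|f\|_3. \label{gen}
\end{equation}

\section{Infinitely divisible distributions}

\begin{definition}
A distribution $\B$ is called an $m$-th root of $\F$ if $\B^m=\F$. We call $\F$ infinitely divisible if it has an $m$-th root for each $m\in\mathbb N$.
\end{definition}

Let $\K_n$ be distributions and let $m_n\to\infty$. Then $\K_n^{m_n}$ is the distribution of the $n$-th row sum of an i.i.d. triangular array. We set
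\[
G_n[f]=m_n(\K_n[f]-f(0)).
\]
The first lemma is of a known type (see \cite{HJLP, BK, BJKL}). We include a proof by Krylov's mollification argument \cite{Kry} in order to cover all uncertainty sets.

\begin{lemma}\label{le-suff}
If $G_n[f]\to G_\Theta[f]$ for each $f\in C_b^3$, then $\K_n^{\lfloor m_nt\rfloor}\to\F^\Theta_t$ for each $t\ge0$.
\end{lemma}

\begin{proof}
Let $|f|_K$ be the $C^2$ norm of $f$ on $\{|z|\le2K\}$. Then
\[
|f(z)-f(0)-\langle\nabla f(0),h(z)\rangle|\le C|f|_K(1-e^{-|z|^2})+2\|f\|_\infty\phi_K(z).
\]
The sequences $G_n[\pm h_i]$ and $G_n[1-e^{-|\cdot|^2}]$ are bounded, so
\[
|G_n[f]-G_n[g]|\le C|f-g|_K+2\|f-g\|_\infty G_n[\phi_K].
\]
Since $\lim_K\lim_nG_n[\phi_K]=0$, the Arzel\`{a}-Ascoli theorem shows that $G_n\to G_\Theta$ uniformly on the unit ball of $C_b^3$.

Let $\A,\B$ be $\K_n,\F_{1/m_n}$ in either order. By (\ref{gen}), $\|\A f-\B f\|_\infty\le\varepsilon_n\|f\|_3/m_n$ with $\varepsilon_n\to0$. Take $\varphi\in C_{b.Lip}$ and a smooth probability density $\rho$ supported in $\{|x|\le\varepsilon\}$. Sublinearity gives $\B(\rho*v)\le\rho*\B v$. Hence $v_j=\rho*\B^j\varphi$ satisfies $\A v_j\le v_{j+1}+C_\rho\|\varphi\|_\infty\varepsilon_n/m_n$. By iteration,
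\[
\A^j\varphi\le\B^j\varphi+2\varepsilon\,\mathrm{Lip}(\varphi)+C_\rho\|\varphi\|_\infty\varepsilon_nj/m_n.
\]
Take $j=\lfloor m_nt\rfloor$, let $n\to\infty$ and then $\varepsilon\to0$, and use the continuity of $t\mapsto\F_t[\varphi]$.
\end{proof}

\begin{lemma}\label{le-comp}
Suppose that $\K_n^{m_n}$ converges to a distribution $\F$. Then each subsequence has a further subsequence along which $G_n\to G_\Theta$ on $C_b^3$, where $\Theta$ is an uncertainty set with $\F_1^\Theta=\F$.
\end{lemma}

\begin{proof}
The set $\Theta_n=\{m_n(\mu-\delta_0):\mu\in\cP(\K_n)\}$ is convex and $\|\cdot\|_*$-compact, and its support function is $G_n$. For any choice of $\mu_n\in\cP(\K_n)$, the measures $\mu_n^{*m_n}\in\cP(\K_n^{m_n})$ form a tight sequence. By Theorem \ref{th-classical}, every sequence of points of $\Theta_{n_i}$, $n_i\to\infty$, has a subsequence converging to a triplet. Thus $\bigcup_n\Theta_n$ is relatively compact. Along a further subsequence, $\Theta_n$ converges in the Hausdorff distance to a compact convex set $\Theta$, which consists of triplets. Then $G_n\to G_\Theta$, and $\F=\F^\Theta_1$ by Lemma \ref{le-suff}.
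\end{proof}

Since $\F_1^\Theta=(\F^\Theta_{1/m})^m$, we immediately get the existence of a representation.

\begin{proposition}\label{pr-exist}
A distribution $\F$ is infinitely divisible if and only if it is a limit of row sums $\K_n^{m_n}$ with $m_n\to\infty$, and if and only if $\F=\F_1^\Theta$ for some uncertainty set $\Theta$.
\end{proposition}

The set in Lemma \ref{le-comp} may depend on the subsequence. The rest of the paper concerns whether this can really happen.

\section{An inversion formula}

\begin{definition}\label{de-light}
An uncertainty set $\Theta$ is called light-tailed if, for some $c>0$,
\begin{equation}
\sup_{(b,a,\nu)\in\Theta}\int_{|z|>1}e^{c|z|^p}\nu(dz)<\infty, \label{tail}
\end{equation}
where either $p=2$, or $p>1$ and $\Theta$ spans a finite dimensional space.
\end{definition}

Throughout this section $\Theta$ is light-tailed and is not a pure drift. Put
\[
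\psi_\theta(\zeta)=L_\theta e_\zeta(0),\qquad\Psi(\eta)=\sup_{\theta\in\Theta}\psi_\theta(\eta),\qquad M(r)=2+\max_{|\eta|\le r}\Psi(\eta),
\]
where $\zeta\in\mathbb C^d$, $\eta\in\R^d$, and the scalar product is extended bilinearly. Each $\psi_\theta$ is entire and $\Psi$ is convex. We have
\begin{equation}
0\le\int\big(e^{\langle\eta,z\rangle}-1-\langle\eta,z\rangle\big)\nu(dz)\le\psi_\theta(\eta)+C|\eta|. \label{lower}
\end{equation}
The integrand in $\psi_\theta(\zeta)$ is bounded by $C(1+|\zeta|)^2(1\wedge|z|^2)(1+e^{\langle\re\zeta,z\rangle})$. Using $e^y\le2+2(e^y-1-y)$ and (\ref{lower}), we get
\begin{equation}
|\psi_\theta(\zeta)|\le C(1+|\zeta|)^3M(|\re\zeta|). \label{growth}
\end{equation}
Convergence of triplets implies convergence of $\psi_\theta$ on $i\R^d$. So by (\ref{growth}) and Montel's theorem, $\theta\mapsto\psi_\theta$ is continuous on $\Theta$ for locally uniform convergence on $\mathbb C^d$.

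Under $P\in\fP$, the process $\exp(\langle\eta,X_t\rangle-\int_0^t\psi_{\theta_s}(\eta)ds)$ is a positive local martingale. Using this also for $2\eta$, we see that it is a square integrable martingale. Therefore
\begin{equation}
E^P[e_\eta(X_t)|\mathcal F_s]\le e^{(t-s)\Psi(\eta)}e_\eta(X_s),\qquad\F_t[e_\eta]=e^{t\Psi(\eta)}. \label{expmom}
\end{equation}
Moreover $\sup_{t\le1}|X_t|$ has all exponential moments, so Dynkin's formula holds for smooth functions whose derivatives grow at most exponentially.

The following lemma is proved in the Appendix. It says that a triplet in $\Theta$ is almost determined by relatively few derivatives of $\psi_\theta$ at a suitable distant point.

\begin{lemma}\label{le-sep}
There exist $\eta_n\in\R^d$, integers $k_n\ge2$ and numbers $D_n\to\infty$ with the following properties, where $N_n=2+\sup\{|\psi_\theta(\zeta)|:\theta\in\Theta,\ |\zeta-\eta_n|\le1\}$.
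\begin{description}
\item[(a)] $|\eta_n|+k_n^2+k_n\log N_n=o(D_n)$ and $2^{k_n}D_n=o(\Psi(\eta_n))$, with $\Psi(\eta_n)\to\infty$.
\item[(b)] If $\theta_n,\theta_n'\in\Theta$ satisfy
\[
\sum_{|\alpha|\le k_n}|\partial^\alpha\psi_{\theta_n}(\eta_n)-\partial^\alpha\psi_{\theta_n'}(\eta_n)|^2\le e^{-D_n/2},
\]
then $\psi_{\theta_n}-\psi_{\theta_n'}\to0$ pointwise on $\mathbb C^d$.
\end{description}
\end{lemma}

We now construct the test functions. Fix $\delta\in(0,1)$ and put $\sigma=1-\delta$. We take $n$ large and usually omit it from the notation, writing $\eta,k,D,N$ and $\Psi=\Psi(\eta_n)$. The letter $\Lambda$ denotes a positive quantity of size at most $e^{o(D_n)}$, which may change from line to line but does not depend on $\theta,\alpha,t,x$. By (a), the quantities $(2k)!$, $C^k$, $N^k$ and $e^{C|\eta|}$ are of this size. So is $\Psi\le N$.

By Cauchy's estimates, $y_\alpha(\theta):=\partial^\alpha\psi_\theta(\eta)$ satisfies $|y_\alpha(\theta)|\le\Lambda$ for $|\alpha|\le k$. For the same reason there is $\rho=c/N\le1$ such that $\Psi(\eta')\le\Psi+1$ whenever $|\eta'-\eta|\le\rho$. Define
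\[
H(x)=\sum_{i=1}^d\cosh(\rho x_i).
\]
Then $(1+|x|)^{2k}\le\Lambda H(x)$ and $H(x)\le de^{|x|}$. The function $e_\eta H$ is a positive combination of exponentials $e_{\eta'}$ with $\Psi(\eta')\le\Psi+1$.

We introduce the weights
\[
w_j=\exp(2^{k-j}D),\quad0\le j\le k,\qquad\text{so that}\quad w_{j+1}^2=w_j,\quad w_j\ge e^D.
\]
Let $\theta^*=\theta_n^*$ maximize $\sum_{|\alpha|\le k}w_{|\alpha|}y_\alpha(\theta)^2$ over $\Theta$. This is the classical device of exposing a convex set at a farthest point \cite{Str}. With $\Delta_\alpha(\theta)=y_\alpha(\theta^*)-y_\alpha(\theta)$, the maximality means that
\begin{equation}
\sum_{|\alpha|\le k}2w_{|\alpha|}y_\alpha(\theta^*)\Delta_\alpha(\theta)\ge\sum_{|\alpha|\le k}w_{|\alpha|}\Delta_\alpha(\theta)^2\quad\text{for all }\theta\in\Theta. \label{far}
\end{equation}
Put $\lambda=\psi_{\theta^*}(\eta)$. Comparing $\theta^*$ with a triplet which attains $\Psi$, we get $w_0\Psi^2\le w_0\lambda^2+\Lambda w_1$, that is, $\lambda^2\ge\Psi^2-o(1)$. Since $\lambda\ge-C|\eta|$ by (\ref{lower}) and $|\eta|=o(\Psi)$, it follows that
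\begin{equation}
\Psi-1\le\lambda\le\Psi. \label{lambda}
\end{equation}
The test function is
\[
\varphi_n(x)=w_0^{-2}e^{-\delta\lambda}e_\eta(x)Q(x),\qquad Q(x)=\sum_{|\alpha|\le k}2w_{|\alpha|}y_\alpha(\theta^*)x^\alpha.
\]
Passing to a subsequence, we suppose that $\theta_n^*\to\bar\theta\in\Theta$. Let $\mu$ be the law at time $\sigma$ of the classical L\'{e}vy process with triplet $\bar\theta$.

We first show that $\varphi_n$ has no effect over a period of length $\delta$.

\begin{lemma}\label{le-small}
Let $\B$ be a distribution with $\B[e_\xi]=\F_\delta[e_\xi]$ for all $\xi\in\R^d$, and let $f\in C_{b.Lip}$. Then $\B(\varphi_n+f)-\B\varphi_n$ is bounded by $\|f\|_\infty$ and converges to $\B f$ locally uniformly.
\end{lemma}

\begin{proof}
The bound is clear. Since $|Q|\le\Lambda w_0H$, sub-additivity, (\ref{expmom}) and (\ref{lambda}) give
\[
(\B|\varphi_n|)(x)\le\Lambda w_0^{-1}e^{\delta(\Psi+1-\lambda)}e_\eta(x)H(x)\le\Lambda e^{-D}e^{(|\eta|+1)|x|}.
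\]
This tends to $0$ locally uniformly by (a). Finally, $|\B(\varphi_n+f)-\B\varphi_n-\B f|\le2\B|\varphi_n|$.
\end{proof}

Next we estimate the loss caused by using a triplet other than $\theta^*$. Let $Y$ be a classical L\'{e}vy process with triplet $\theta^*$. For $0\le t\le1$ put
\[
V(t,x)=E[\varphi_n(x+Y_{1-t})],\qquad W(t,x)=w_0^{-2}e^{(\sigma-t)\lambda}e_\eta(x),
\]
and write $|\Delta(\theta)|^2=\sum_{|\alpha|\le k}\Delta_\alpha(\theta)^2$.

\begin{lemma}\label{le-gap}
For all $\theta\in\Theta$, $t\in[0,1]$ and $x\in\R^d$,
\[
-(\partial_t+L_\theta)V(t,x)\ge\tfrac12W(t,x)\big(e^D|\Delta(\theta)|^2-\Lambda H(x)\big).
\]
\end{lemma}

\begin{proof}
We have $V(t,x)=W(t,x)Q_t(x)$, where $Q_t(x)=\tilde E[Q(x+Y_{1-t})]$ and $\tilde E$ is the expectation with density $e^{-(1-t)\lambda}e_\eta(Y_{1-t})$. By the choice of $\rho$ and (\ref{lambda}),
\[
\tilde E[(1+|Y_{1-t}|)^k]\le\Lambda\tilde E[H(Y_{1-t})]\le\Lambda de^2.
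\]
The coefficients of $Q$ of degree greater than $j$ are bounded by $\Lambda w_{j+1}$. Therefore
\[
\frac{\partial^\alpha Q_t(x)}{\alpha!}=2w_{|\alpha|}y_\alpha(\theta^*)+R_\alpha,
\]
where $R_\alpha=0$ if $|\alpha|=k$, and $|R_\alpha|\le\Lambda w_{|\alpha|+1}(1+|x|)^k$ otherwise. The relation $w_{j+1}^2=w_j$ gives $R_\alpha^2/w_{|\alpha|}\le\Lambda H(x)$.

Expanding the polynomial $Q_t(x+z)$ in $z$, we find
\[
L_\theta(e_\eta Q_t)=e_\eta\sum_{|\alpha|\le k}y_\alpha(\theta)\frac{\partial^\alpha Q_t}{\alpha!}.
\]
Since $\partial_tV=-L_{\theta^*}V$, inequality (\ref{far}) yields
\begin{align*}
-(\partial_t+L_\theta)V&=W\sum_\alpha\big(2w_{|\alpha|}y_\alpha(\theta^*)+R_\alpha\big)\Delta_\alpha\\
&\ge W\sum_\alpha\big(w_{|\alpha|}\Delta_\alpha^2+R_\alpha\Delta_\alpha\big)
\ge\frac W2\sum_\alpha\Big(w_{|\alpha|}\Delta_\alpha^2-\frac{R_\alpha^2}{w_{|\alpha|}}\Big).
\end{align*}
The result follows from $w_{|\alpha|}\ge e^D$.
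\end{proof}

\begin{lemma}\label{le-pin}
Let $P_n\in\fP$ satisfy $E^{P_n}[\varphi_n(X_1)]\ge\F_1[\varphi_n]-C_0$, where $C_0$ does not depend on $n$. Then the law of $X_\sigma$ under $P_n$ converges weakly to $\mu$.
\end{lemma}

\begin{proof}
Write $E=E^{P_n}$. Fix $K>0$ and $\sigma'\in(0,\sigma)$; the quantities $\Lambda$ may now depend on $K$ and $C_0$. Since $\log w_0=2^kD=o(\Psi)$, for large $n$ we have $W(s,0)\ge1$ for all $s\in[0,\sigma']$.

Take such an $s$ and put $A=\{|X_s|\le K\}$. Modify $P_n$ on $A$ by continuing after time $s$ with the constant triplet $\theta^*$. By Theorem \ref{th-NN}(i) the new law is in $\fP$, so it improves the expected payoff by at most $C_0$. That is,
\[
E\big[I_A\big(V(s,X_s)-V(1,X_1)\big)\big]\le C_0.
\]
Dynkin's formula and Lemma \ref{le-gap} give
\[
e^DE\Big[I_A\int_s^1W(t,X_t)|\Delta(\theta_t)|^2dt\Big]\le2C_0+\Lambda E\Big[I_A\int_s^1W(t,X_t)H(X_t)dt\Big].
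\]
By (\ref{expmom}) and (\ref{lambda}), $E[W(t,X_t)H(X_t)|\mathcal F_s]\le e^2W(s,X_s)H(X_s)$. Hence the right side is at most $\Lambda W(s,0)$.

On the event $\Omega_K=\{\sup_{t\le1}|X_t|\le K\}\subset A$, we have $W(t,X_t)\ge e^{-1-K|\eta|}W(s,0)$ for $s\le t\le s+1/\Psi$. Dividing by $W(s,0)$, we get
\[
E\Big[I_{\Omega_K}\int_s^{s+1/\Psi}|\Delta(\theta_t)|^2dt\Big]\le\Lambda e^{-D},
\]
uniformly in $s\le\sigma'$. At most $\Psi+1$ of these intervals cover $[0,\sigma']$. So the subset of $\Omega_K\times[0,\sigma']$ where $|\Delta(\theta_t)|^2>e^{-D/2}$ has $P_n\otimes dt$-measure at most $\Lambda e^{-D/2}$, which tends to $0$.

Fix $\xi\in\R^d$. By Lemma \ref{le-sep}(b) and $\theta_n^*\to\bar\theta$, the difference $\psi_\theta(i\xi)-\psi_{\bar\theta}(i\xi)$ tends to $0$ uniformly on $\{\theta:|\Delta(\theta)|^2\le e^{-D/2}\}$. It is also bounded on $\Theta$. Letting $n\to\infty$, and then $K\to\infty$ and $\sigma'\uparrow\sigma$, we obtain
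\[
E\int_0^\sigma|\psi_{\theta_t}(i\xi)-\psi_{\bar\theta}(i\xi)|dt\to0.
\]
By Dynkin's formula for $\exp(i\langle\xi,x\rangle+(\sigma-t)\psi_{\bar\theta}(i\xi))$, this integral bounds $|E[e^{i\langle\xi,X_\sigma\rangle}]-e^{\sigma\psi_{\bar\theta}(i\xi)}|$. Thus the characteristic functions converge to that of $\mu$.
\end{proof}

We can now prove the inversion formula.

\begin{theorem}\label{th-inv}
For each $f\in C_{b.Lip}$,
\[
\lim_{n\to\infty}\big(\F_1[\varphi_n+f]-\F_1[\varphi_n]\big)=\mu(\F_\delta f).
\]
\end{theorem}

\begin{proof}
Choose $P_n,P_n'\in\fP$ which attain $\F_1[\varphi_n]$ and $\F_1[\varphi_n+f]$, respectively, up to $1/n$. Both sequences satisfy the assumption of Lemma \ref{le-pin} with $C_0=1+2\|f\|_\infty$. By Theorem \ref{th-NN}, for $P\in\fP$ and $\varphi\in C_{\exp}$,
\[
E^P[\varphi(X_1)]\le E^P[(\F_\delta\varphi)(X_\sigma)]\le\F_1[\varphi].
\]
With $g_n=\F_\delta(\varphi_n+f)-\F_\delta\varphi_n$, this gives
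\[
E^{P_n}[g_n(X_\sigma)]-\frac1n\le\F_1[\varphi_n+f]-\F_1[\varphi_n]\le E^{P_n'}[g_n(X_\sigma)]+\frac1n.
\]
By Lemmas \ref{le-small} and \ref{le-pin}, both bounds converge to $\mu(\F_\delta f)$.
\end{proof}

\section{Uniqueness of the L\'{e}vy-Khintchine representation}

The left side of the inversion formula involves only $\F_1$. We now compute it from an arbitrary factorization of $\F_1$.

\begin{proposition}\label{pr-cancel}
Let $\Theta$ be light-tailed and not a pure drift, and let $0<\delta<1$. Suppose that $\F_1=\A\B$ for two distributions $\A,\B$, and that $\B[\pm e_\xi]=\F_\delta[\pm e_\xi]$ for all $\xi\in\R^d$. Then $\B=\F_\delta$.
\end{proposition}

\begin{proof}
Both factors have exponential moments. Let $\varphi_n$ and $\mu$ be as in Section 4. Put $v_n=\B\varphi_n$ and $g_n^f=\B(\varphi_n+f)-v_n$ for $f\in C_{b.Lip}$. By Lemma \ref{le-small}, $g_n^f\to\B f$ boundedly and locally uniformly. By Theorem \ref{th-inv},
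\begin{equation}
\A[v_n+g_n^f]-\A[v_n]\to\mu(\F_\delta f). \label{two}
\end{equation}

Step 1. We claim that $\mu_n\to\mu$ whenever $\mu_n\in\cP(\A)$ and $\mu_n(v_n)\ge\A[v_n]-C_0$ for a constant $C_0$. Let $\mu'\in\cP(\A)$ be a limit point. The left side of (\ref{two}) is at least $\mu_n(g_n^f)-C_0$, so
\[
\mu(\F_\delta f)\ge\mu'(\B f)-C_0\quad\text{for all }f\in C_{b.Lip}.
\]
By positive homogeneity the constant $C_0$ can be dropped, and the inequality extends to $C_{\exp}$. For $f=\pm e_\xi$ it reads
\[
\F_\delta[\pm e_\xi]\,\mu(e_\xi)\ge\F_\delta[\pm e_\xi]\,\mu'(e_\xi).
\]
Since $\F_\delta[e_\xi]>0>\F_\delta[-e_\xi]$, the measures $\mu$ and $\mu'$ have the same Laplace transform. This proves the claim.

Step 2. Fix $f$, and let $\mu_n,\mu_n'\in\cP(\A)$ attain $\A[v_n]$ and $\A[v_n+g_n^f]$, respectively. The left side of (\ref{two}) lies between $\mu_n(g_n^f)$ and $\mu_n'(g_n^f)$. Step 1 applies to both sequences with $C_0=2\|f\|_\infty$. Hence $\mu(\B f)=\mu(\F_\delta f)$.

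Step 3. Applying Step 2 to the translates of $f$, we see that the bounded continuous function $g=\B f-\F_\delta f$ satisfies $\int g(x+y)\mu(dy)=0$ for all $x$. So $g$ annihilates $v*\mu$ for every $v\in L^1$. The characteristic function of $\mu$ is smooth and has no zeros. Hence every Schwartz function with compactly supported Fourier transform has the form $v*\mu$. These functions are dense in $L^1$, and therefore $g=0$.
\end{proof}

We now give the main theorem.

\begin{theorem}\label{th-main}
Let $\Theta$ be a light-tailed uncertainty set.
\begin{description}
\item[(i)] If $\Theta$ is not a pure drift, then $\F^\Theta_{1/m}$ is the only $m$-th root of $\F_1^\Theta$, for each $m\in\mathbb N$.
\item[(ii)] If $\Theta'$ is any uncertainty set with $\F_1^{\Theta'}=\F_1^\Theta$, then $\Theta'=\Theta$.
\end{description}
\end{theorem}

\begin{proof}
(i) Let $\B^m=\F_1$ with $m\ge2$. Then $\B$ has exponential moments, and $\B(\pm e_\xi)=\pm c_\pm e_\xi$ with constants $c_\pm>0$. By positive homogeneity $c_\pm^m=\pm\F_1[\pm e_\xi]$. The same holds for the root $\F_{1/m}$, so $\B[\pm e_\xi]=\F_{1/m}[\pm e_\xi]$. Apply Proposition \ref{pr-cancel} with $\A=\B^{m-1}$ and $\delta=1/m$.

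(ii) If $\Theta$ is not a pure drift, then (i) gives $\F^{\Theta'}_{1/m}=\F^\Theta_{1/m}$ for all $m$. By (\ref{gen}), $G_{\Theta'}=G_\Theta$. Both sets are convex and weak$^*$ compact in the dual of $C_b^3$, so they are equal by the Hahn-Banach theorem.

If $\Theta=\{(b,0,0):b\in\Gamma\}$, then $\F_1^\Theta[\varphi]=\max_\Gamma\varphi$. The classical infinitely divisible law of each $\theta'\in\Theta'$ is then supported in the bounded set $\Gamma$, so it is a point mass (see \cite[Section 24]{Sato}). Thus $\Theta'$ is also a pure drift, and its set of drifts must be $\Gamma$.
\end{proof}

Since $\F_t^\Theta=\F_1^{t\Theta}$, time $1$ can be replaced by any time $t>0$.

\begin{example}
Theorem \ref{th-main} applies to every $G$-L\'{e}vy process with bounded jumps. It also applies to jump diffusions with Gaussian jump sizes, when the drift, the volatility, the intensity and the mean and variance of the jumps range over an arbitrary bounded set.
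\end{example}

\begin{example}
The exception in (i) is necessary. The maximal distribution $\varphi\mapsto\max_{[0,2]}\varphi$ has as square roots the maximal distributions on $[0,1]$ and on $[0,\frac13]\cup[\frac23,1]$.
\end{example}

For $p=2$ the tail condition can be read off from the distribution itself. This gives both parts of the L\'{e}vy-Khintchine theorem for this class.

\begin{corollary}
Let $\F$ be an infinitely divisible distribution with $\log\F[e_\eta]\le Ce^{C|\eta|^2}$ for some $C$ and all $\eta$. Then $\F=\F_1^\Theta$ for exactly one uncertainty set $\Theta$. The sets which occur are precisely those satisfying (\ref{tail}) with $p=2$.
\end{corollary}

\begin{proof}
By Proposition \ref{pr-exist}, $\F=\F_1^\Theta$ for some $\Theta$. The classical law of each $\theta\in\Theta$ belongs to $\cP(\F)$, so $\psi_\theta(\eta)\le Ce^{C|\eta|^2}$ by \cite[Theorem 25.17]{Sato}. Hence $\int_{|z|>1}e^{\langle\eta,z\rangle}\nu(dz)\le C'e^{C'|\eta|^2}$ on $\Theta$. Integrating in $\eta$ against a centered normal law of small variance, we get (\ref{tail}) with $p=2$, and Theorem \ref{th-main} applies. The converse follows from (\ref{expmom}) and $\langle\eta,z\rangle\le c|z|^2+|\eta|^2/(4c)$.
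\end{proof}

We then obtain the theorems of Gnedenko and Skorokhod. No moment condition is imposed on the array.

\begin{theorem}\label{th-array}
Let $\Theta$ be a light-tailed uncertainty set, let $\K_n$ be distributions and let $m_n\to\infty$. The following are equivalent:
\begin{description}
\item[(i)] $\K_n^{m_n}\to\F_1^\Theta$;
\item[(ii)] $m_n(\K_n[f]-f(0))\to G_\Theta[f]$ for each $f\in C_b^3$;
\item[(iii)] $\K_n^{\lfloor m_nt\rfloor}\to\F_t^\Theta$ for each $t\ge0$.
\end{description}
\end{theorem}

\begin{proof}
Suppose (i). By Theorem \ref{th-main}, the set given by Lemma \ref{le-comp} equals $\Theta$ for every subsequence, which proves (ii). By Lemma \ref{le-suff}, (ii) implies (iii), and (iii) contains (i).
\end{proof}

\section{Non-uniqueness for $G$-L\'{e}vy processes}

In this section we show that some condition on the tails is needed. Like Khintchine's example of the failure of cancellation for classical convolutions (see \cite[Section XV.2]{Fel}), the construction uses Fourier transforms which vanish on intervals. The nonlinear term of our equation reads one band of frequencies and acts on other bands, and this makes the equation explicitly solvable.

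Fix $p\in(0,1)$. Let $\mathcal A$ be the set of real sequences $v$ on $\mathbb Z$ with $\sum_z|v(z)|e^{|z|^p}<\infty$. It is closed under convolutions, products and absolute values. For $v\in\mathcal A$ and bounded $f:\R\to\R$, put
\[
\hat v(\xi)=\sum_zv(z)e^{i\xi z},\qquad T_vf(x)=\sum_zv(z)f(x+z).
\]
Then $T_vT_{v'}=T_{v*v'}$. A function on the circle of Gevrey order $s\in(1,1/p)$ has Fourier coefficients of size $O(\exp(-c|z|^{1/s}))$, and this class contains cut-off functions. So, with $I=[-\pi/8,\pi/8]$, we can choose $\kappa,\gamma\in\mathcal A$ such that
\begin{itemize}
\item $\kappa\ge0$ is even, $\kappa(0)=1$ and $\hat\kappa$ is supported in $I$;
\item $\hat\gamma=\pm2\pi i$ on $\pm\pi/2+I$, and $\hat\gamma=0$ on $\pi+I$.
\end{itemize}
For $\kappa$, take the square of a sequence whose transform is a suitable even non-negative function supported in $I/2$. For $\varepsilon\in[-1,1]$ define
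\[
\chi(z)=(-1)^z\kappa(z),\qquad\kappa_\varepsilon(z)=\kappa(z)\Big(1+\varepsilon\cos\frac{\pi z}2\Big),\qquad v_0=\gamma+\kappa*(|\gamma|+2\kappa).
\]
Since $\kappa*|\gamma|\ge|\gamma|$, we have $v_0\ge2\kappa*\kappa$. Also $\hat v_0=\hat\gamma$ outside $I$. Put $T=T_{v_0}$ and $\lambda=\sum_zv_0(z)>0$.

For each $q:\mathbb Z\to[-1,1]$, the sequence
\[
\nu_q=v_0+(q\kappa_\varepsilon)*\chi
\]
satisfies $0\le\nu_q\le2v_0$. Its total mass is $\lambda$, because $\hat\chi(0)=0$. Let $\Theta_\varepsilon$ be the set of triplets of the compound Poisson generators $T_{\nu_q}-\lambda$. It is a continuous affine image of $[-1,1]^{\mathbb Z}$, hence an uncertainty set. Since $\kappa_\varepsilon\ge0$, maximizing over $q$ shows that the associated equation is
\begin{equation}
\partial_tu=Tu-\lambda u+T_{\kappa_\varepsilon}|T_\chi u|,\qquad u(0,\cdot)=\varphi. \label{pide}
\end{equation}

\begin{lemma}\label{le-explicit}
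For each $\varphi\in C_{b.Lip}$,
\[
\F_t^{\Theta_\varepsilon}\varphi=e^{-\lambda t}\Big(e^{tT}\varphi+\int_0^te^{sT}T_{\kappa_\varepsilon}|T_\chi\varphi|\,ds\Big).
\]
\end{lemma}

\begin{proof}
Denote the right side by $u(t,\cdot)$. It is bounded and continuous, and
\[
\partial_tu=Tu-\lambda u+e^{-\lambda t}T_{\kappa_\varepsilon}|T_\chi\varphi|.
\]
The function $\hat\chi$ is supported in $\pi+I$, where $\hat v_0$ and $\hat\kappa_\varepsilon$ vanish. Hence $T_\chi T=T_\chi T_{\kappa_\varepsilon}=0$, and so $T_\chi u(t,\cdot)=e^{-\lambda t}T_\chi\varphi$. Thus $u$ solves (\ref{pide}) pointwise. It is therefore a viscosity solution, and Theorem \ref{th-NN}(iii) gives the result.
\end{proof}

\begin{theorem}\label{th-counter}
For each $p\in(0,1)$, the sets $\Theta_\varepsilon$, $-1\le\varepsilon\le1$, define integer-valued $G$-L\'{e}vy processes with $\sup_{\Theta_\varepsilon}\int e^{|z|^p}\nu(dz)<\infty$. For $\varepsilon\ne\varepsilon'$ and $t\ge0$,
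\[
\F_t^{\Theta_\varepsilon}=\F_t^{\Theta_{\varepsilon'}}\quad\text{if and only if $t$ is an integer.}
\]
\end{theorem}

\begin{proof}
The first assertion follows from $\nu_q\le2v_0\in\mathcal A$. Put
\[
c_s(z)=\kappa(z)\cos(\pi z/2-2\pi s),
\]
so that $\kappa_\varepsilon=\kappa+\varepsilon c_0$. The function $\hat c_0$ is supported in the two intervals $\pm\pi/2+I$, where $\hat v_0=\pm2\pi i$. Hence $e^{sT}T_{c_0}=T_{c_s}$. Since $\int_0^tc_s\,ds=\pi^{-1}\sin(\pi t)\,c_{t/2}$, Lemma \ref{le-explicit} gives
\begin{equation}
\F_t^{\Theta_\varepsilon}[\varphi]-\F_t^{\Theta_{\varepsilon'}}[\varphi]=(\varepsilon-\varepsilon')e^{-\lambda t}\,\frac{\sin\pi t}\pi\sum_zc_{t/2}(z)|T_\chi\varphi(z)|. \label{diff}
\end{equation}
This vanishes when $t$ is an integer.

It remains to find, for each $t$, a function $\varphi$ for which the sum is not zero. Since $|\hat c_{t/2}|=|\hat c_0|$, there is $z_0$ with $c_{t/2}(z_0)\ne0$. Choose $\beta$ near $\pi$ with $\beta/\pi$ irrational and $\hat\chi(\beta)>0$. For $\varphi(x)=\sin(\beta(x-z_0)+\tau)$ we have $T_\chi\varphi=\hat\chi(\beta)\varphi$, so the sum in (\ref{diff}) is
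\[
\hat\chi(\beta)\sum_zc_{t/2}(z)|\sin(\beta(z-z_0)+\tau)|.
\]
Only the term $z=z_0$ fails to be differentiable at $\tau=0$. By dominated convergence, the one-sided derivatives of the sum there differ by $2\hat\chi(\beta)c_{t/2}(z_0)\ne0$. So it is not identically zero in $\tau$.
\end{proof}

\begin{corollary}
The distribution $\F=\F_1^{\Theta_0}$ has a continuum of L\'{e}vy-Khintchine representations, and a continuum of $m$-th roots for each $m\ge2$. There is an array with $\K_n^n=\F$ for all $n$ such that $\K_n^{\lfloor nt\rfloor}$ diverges for every non-integer $t>0$.
\end{corollary}

\begin{proof}
Use the sets $\Theta_\varepsilon$ and the roots $\F^{\Theta_\varepsilon}_{1/m}$. For the array, take $\K_n=\F_{1/n}^{\Theta_\varepsilon}$ with $\varepsilon=(-1)^n$.
\end{proof}

\begin{remark}\label{re-open}
Thus (\ref{tail}) implies uniqueness for every uncertainty set if $p\ge2$, and does not if $p<1$. We have not decided the range $1\le p<2$, except for finite dimensional sets with $p>1$. Beyond the existence of exponential moments, the tail condition enters our proof only through Lemma \ref{le-sep}. On the other side, the above construction cannot reach $p=1$, since $\hat\kappa$ would then be analytic.
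\end{remark}

\section{Appendix}

Here we prove Lemma \ref{le-sep}. Put $\ell(r)=\log M(r)$. By (\ref{tail}) and Young's inequality, $\ell(r)=O(r^{p/(p-1)})$. Let $R\in[0,\infty]$ be the supremum of $|z|$ over the supports of the L\'{e}vy measures in $\Theta$, with $R=0$ if they all vanish. If $z_0\ne0$ lies in one of these supports, then (\ref{lower}) gives
\begin{equation}
\liminf_{r\to\infty}r^{-1}\log\Psi(rz_0/|z_0|)\ge|z_0|. \label{ray}
\end{equation}
If $R<\infty$, we also have $M(r)\le C(1+r)^2e^{Rr}$. Hence $\ell(r)/r\to R$ in all cases. By convexity, the maximum defining $M(r)$ is attained on the sphere $|\eta|=r$.

\medskip

\noindent\textbf{Case 1: $R=0$.} As $\Theta$ is not a pure drift, $M(r)$ is of exact order $r^2$. Choose $\eta_n$ with $|\eta_n|=n$ and $\Psi(\eta_n)=M(n)-2$, and put $k_n=2$, $D_n=n^{3/2}$. Then (a) holds. Each $\psi_\theta$ is a polynomial of degree at most two, so (b) follows from Taylor's formula at $\eta_n$.

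\medskip

\noindent\textbf{Case 2: $R>0$ and $\Theta$ is finite dimensional.} Let $g_1,\ldots,g_m$ be a basis of the real span of the functions $\psi_\theta$. By (\ref{growth}) they are entire functions of finite order. Their Taylor series at $0$ are linearly independent, so $\det(\partial^{\alpha_i}g_j(0))\ne0$ for some multi-indices $\alpha_1,\ldots,\alpha_m$. With $z_0$ as in (\ref{ray}), consider the matrix
\[
J(\tau)=\big(\partial^{\alpha_i}g_j(\tau z_0/|z_0|)\big)_{i,j},\qquad\tau\in\mathbb C.
\]
Its determinant is a non-zero entire function of finite order. By Hadamard's minimum modulus estimate \cite[Section 8.71]{Tit}, there is $A$ such that $|\det J(\tau)|\ge\exp(-|\tau|^A)$ for large $\tau$ outside a family of discs with summable radii. Increasing $A$, we find real $r_n\to\infty$ with $\|J(r_n)^{-1}\|\le\exp(r_n^A)$, and we may suppose $A\ge p/(p-1)$. Put
\[
\eta_n=r_nz_0/|z_0|,\qquad k_n=2+\max_i|\alpha_i|,\qquad D_n=r_n^{A+1}.
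\]
Then (a) follows from (\ref{growth}) and (\ref{ray}). In (b), the coordinates of $\psi_{\theta_n}-\psi_{\theta_n'}$ in the basis $(g_j)$ are $O(\exp(r_n^A-D_n/4))$, which tends to $0$.

\medskip

\noindent\textbf{Case 3: $R>0$ and $p=2$.} If $R<\infty$, put $q=3$ and $r_n=n$. If $R=\infty$, put $q=3/2$ and choose $r_n\to\infty$ with
\begin{equation}
\ell(1.51\,r_n)\le2.3\,\ell(r_n). \label{peak}
\end{equation}
This is possible because $\ell(r)=O(r^2)$ and $1.51^2<2.3$. In both cases write $\ell_n=\ell(r_n)$, choose $\eta_n$ with $|\eta_n|=r_n$ and $\Psi(\eta_n)=e^{\ell_n}-2$, and put
\[
k_n=\lfloor\tfrac43\ell_n\rfloor,\qquad D_n=e^{\ell_n/20}.
\]
We have $r_n=O(\ell_n)$ and $\ell(qr_n+1)=O(\ell_n)$, and hence $\log N_n=O(\ell_n)$ by (\ref{growth}). Since $\frac43\log2+\frac1{20}<1$, property (a) holds.

To prove (b), put $g_n=\psi_{\theta_n}-\psi_{\theta_n'}$. By (\ref{growth}) and Montel's theorem, it suffices to show that $g=0$ whenever $g_n\to g$ locally uniformly along a subsequence. We may suppose that $\eta_n/r_n$ converges too. Fix a multi-index $\beta$ and let
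\[
f_n(\tau)=(\partial^\beta g_n)(\tau\eta_n/r_n),\qquad f=\lim_nf_n.
\]
We show that $f=0$. This gives $\partial^\beta g(0)=0$ for all $\beta$, and so $g=0$.

Write $r=r_n$ and $k=k_n-|\beta|$. By Cauchy's estimates and the assumption in (b),
\begin{equation}
|f_n(\tau)|\le C(1+|\tau|)^3M(|\re\tau|+1),\qquad|f_n^{(j)}(r)|\le d^je^{-D_n/4}\quad(j\le k). \label{fn}
\end{equation}
On the strip $0<\re\tau<qr$ define
\[
Z(\tau)=(1+\tau)^{-3}\exp\Big(-\frac{\tau\,\ell(qr+1)}{qr}\Big),\qquad
S(\tau)=\frac{\tan\frac\pi{2q}-\tan\frac{\pi\tau}{2qr}}{\tan\frac\pi{2q}+\tan\frac{\pi\tau}{2qr}}.
\]
Then $|Z|\le1$, and $S$ maps the strip conformally onto the unit disc with $S(r)=0$. The function $f_nZ$ is bounded on the strip, and on both boundary lines it is bounded by a constant independent of $n$. By the Phragm\'{e}n-Lindel\"{o}f principle, $\Phi=(f_nZ)\circ S^{-1}$ is bounded by this constant on the disc.

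The Taylor coefficients of $\Phi$ of order less than $k$ do not change if $f_n$ is replaced by its Taylor polynomial of degree $k-1$ at $r$. The set $\{|S|\le1/2\}$ is $r$ times a fixed compact set, and by (\ref{fn}) this polynomial is bounded there by $e^{Cr-D_n/4}$. By Cauchy's estimates, the sum of the moduli of those coefficients is at most $\varepsilon_n=2^ke^{Cr-D_n/4}$. After subtracting the corresponding terms from $\Phi$, Schwarz's lemma gives $|\Phi(y)|\le C|y|^k+\varepsilon_n$.

Now fix $\tau$ with $x=\re\tau>0$. As $n\to\infty$, we have $\varepsilon_n/|Z(\tau)|\to0$ and
\[
\log|S(\tau)|=-\frac{\pi x\cot\frac\pi{2q}+o(1)}{qr}.
\]
Consequently, with $C$ independent of $\tau$,
\begin{equation}
|f_n(\tau)|\le C|1+\tau|^3\exp\Big(\frac{x\ell_n}{qr_n}\Big[\frac{\ell(qr_n+1)}{\ell_n}-\frac{4\pi}3\cot\frac\pi{2q}+o(1)\Big]\Big)+o(1). \label{final}
\end{equation}

If $R=\infty$, then $\frac{4\pi}3\cot\frac\pi3>2.4$, so by (\ref{peak}) the bracket in (\ref{final}) is eventually less than $-0.1$. Since $\ell_n/r_n\to\infty$, we get $f=0$ on the right half-plane, and hence everywhere.

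If $R<\infty$, the bracket tends to $3-\frac{4\pi}3\cot\frac\pi6<-4.2$, and $\ell_n/r_n\to R$. Thus $|f(\tau)|\le C(1+|\tau|)^3e^{-1.4Rx}$ for $x>0$. For $x=\re\tau\le0$, (\ref{fn}) gives $|f(\tau)|\le C(1+|\tau|)^3e^{1.2R|x|}$. So $e^{1.2R\tau}f(\tau)$ is an entire function of polynomial growth, that is, a polynomial. It tends to $0$ along the positive real axis, and therefore $f=0$. This proves Lemma \ref{le-sep}. $\Box$

\end{document}
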